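\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Po}{\mathsf{P}}
\newcommand{\Ha}{\mathsf{H}}
\newcommand{\cD}{\mathcal{D}}
\DeclareMathOperator{\sep}{sep}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Lip}{Lip}

\title{Separation and Poincar\'e profiles of lamplighter groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to constant factors, the separation profile and the $L^p$-Poincar\'e profiles, $1\le p<\infty$, of $\Z_2\wr\Z^d$, of $\Z\wr\Z^d$, and of all groups obtained from these by taking further wreath products with bases $\Z^{d'}$. The separation profile is always $r/\log r$. This includes the planar lamplighter group, which has no biLipschitz embedding into $L_1$, and it gives the separation profile of the free metabelian groups. For $p>1$ the profiles obey an explicit recursion and may depend on $p$. For example, the profile of $\Z\wr\Z$ is $r\log\log r/\log r$ for every $p>1$, while that of $\Z_2\wr\Z^2$ is $r/(\log r)^{1/p}$ for $p<2$ and $r/\sqrt{\log r\log\log r}$ for $p\ge2$.
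\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The separation profile $\sep_X(r)$ of a bounded degree graph $X$ measures how many vertices may have to be deleted in order to cut a subgraph with at most $r$ vertices in half. It was introduced by Benjamini, Schramm, and Tim\'ar \cite{BST}. Hume, Mackay, and Tessera \cite{HMT20} showed that it is the case $p=1$ of a family of invariants, the Poincar\'e profiles $\Lambda^p_X$. See \S\ref{sec:prelim} for the definitions. These profiles are among the few invariants that are monotone under coarse embeddings, and computing them for a given class of groups is a basic problem of the subject.

The problem was solved in \cite{HMT22} for polycyclic groups, for Baumslag--Solitar groups, and for $\Z_2\wr\Z$. All solvable groups of exponential growth on this list have profile $r/\log r$ for every $p<\infty$. The upper bound there comes from finite Assouad--Nagata dimension, a property which already fails for $\Z\wr\Z$ and $\Z_2\wr\Z^2$. For such groups, Le Coz and Gournay \cite{LG} obtained bounds on separation from isoperimetry and from compression. Le Coz \cite{LC} constructed diagonal products whose profiles are prescribed along a subsequence. As far as we know, the separation profile of $\Z_2\wr\Z^2$ and the $L^2$-profiles of $\Z_2\wr\Z^2$ and $\Z\wr\Z$ have remained undetermined.

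In this paper we solve the problem for all iterated wreath products
\begin{equation}\label{eq:iterated}
G=(\cdots((A\wr\Z^{d_1})\wr\Z^{d_2})\cdots)\wr\Z^{d_k},\qquad k,d_1,\dots,d_k\ge1,
\end{equation}
in which $A$ is a nontrivial finite group or a free abelian group of positive finite rank. For the separation profile, many more lamp groups are allowed.

\begin{theorem}[Theorem~\ref{thm:sep}]\label{thm:sepintro}
Let $A$ be a nontrivial finitely generated group that admits a biLipschitz embedding into $L_1$, and let $G$ be as in \eqref{eq:iterated}. Then
\[\sep_G(r)\simeq \frac{r}{\log r}.\]
The same holds for every free metabelian group of finite rank at least $2$.
\end{theorem}

The upper bound would be immediate if $G$ itself had a biLipschitz embedding into $L_1$. However, Antonelli, Caputo, Cavallucci, Nalon, Naor, and Wald \cite{ACCNNW} recently proved that $\Z_2\wr\Z^2$ has no such embedding.

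For $p>1$ the answer depends on the lamps, on the base, and on $p$.

\begin{theorem}[see Theorem~\ref{thm:main} for iterated products]\label{thm:table}
Let $A$ be a nontrivial finite group or $\Z^l$ with $l\ge1$, and let $1<p<\infty$. Then $\Lambda^p_{A\wr\Z^d}(r)/r$ is given, up to constant factors, by the following table.
\[
\renewcommand{\arraystretch}{2.3}
\begin{array}{l|c|c}
 & A\text{ finite} & A=\Z^l\\ \hline
d=1 & \dfrac1{\log r} & \dfrac{\log\log r}{\log r}\\
d\ge2,\ p<2 & (\log r)^{-1/p} & (\log r)^{-1/p}\\
d=2,\ p\ge2 & \dfrac1{\sqrt{\log r\,\log\log r}} & \sqrt{\dfrac{\log\log\log r}{\log r\,\log\log r}}\\
d\ge3,\ p\ge2 & (\log r)^{-1/2} & (\log r)^{-1/2}
\end{array}
\]
\end{theorem}

Some of these inequalities can be extracted from earlier work. For finite lamps, the upper bounds in the second and fourth rows follow from the embeddings of Naor and Peres \cite{NP11}. For $p=2$, lower bounds along a sequence of values of $r$ follow from known relaxation times of lamplighter walks \cite{PR,KP}. Compression exponents do not give the remaining upper bounds. For instance, the Hilbert compression exponent of $\Z\wr\Z$ is $2/3$ \cite{ANP}, which only yields $\Lambda^2_{\Z\wr\Z}(r)\le r(\log r)^{-2/3+o(1)}$.

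The iterated logarithms have geometric content. The case $d=3$ of the next result relies on them.

\begin{cor}[Corollary~\ref{cor:regular}]\label{cor:regularintro}
Let $G$ be as in \eqref{eq:iterated}, with $A$ as in Theorem~\ref{thm:table}, and let $d\in\{2,3\}$. Then the following are equivalent.
\begin{enumerate}[label=(\roman*)]
\item $\Z_2\wr\Z^d$ coarsely embeds into $G$.
\item There is a regular map from $\Z_2\wr\Z^d$ to $G$.
\item $d_i\ge d$ for some $i$.
\end{enumerate}
\end{cor}

Our upper bound uses the polynomial growth of the base, and we leave the following question open.

\begin{problem}
Is the separation profile of $\Z_2\wr(\Z_2\wr\Z)$ equivalent to $r/\log r$?
\end{problem}

\subsection{The key ingredient}
To bound a Poincar\'e profile from above by means of a Lipschitz map $F\colon G\to L_q$, one does not need to compare $\|F(u)-F(v)\|$ with the word metric. It is enough to know that $F$ sends few points into any given ball. We record this through the partition function
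\[\sum_{v\in G}\exp\big(-\theta\|F(u)-F(v)\|^q\big).\]
The word metric of a wreath product involves a traveling salesman problem, to which all scales of the base may contribute equally. The partition function is insensitive to this, because lamps that are far apart are expensive to visit but cheap to describe. We can therefore give the scales geometrically decreasing weights without any loss. Moreover, the partition function factors over a Whitney decomposition of the base. This makes it possible to pass from $A$ to $A\wr\Z^d$ with the loss of only a constant factor (Proposition~\ref{prop:upper}).

The building blocks of our maps come from the work of Naor and Peres. They recorded the lamp configuration on cubes of all scales in \cite{NP11}, and they used weights that grow with the distance to the lamplighter in \cite{NP08}.

\subsection{Organization}
Section~\ref{sec:prelim} collects definitions and the results that we quote. Upper bounds are proved in \S\ref{sec:upper} and lower bounds in \S\ref{sec:lower}. In \S\ref{sec:main} we show that they match, and deduce the results stated above.

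\section{Preliminaries}\label{sec:prelim}

The letters $c,C$ denote positive constants that may change from line to line. A finitely generated group is identified with one of its Cayley graphs.

\subsection{Poincar\'e profiles}
Let $\Gamma$ be a finite graph with $|\Gamma|$ vertices and edge set $E(\Gamma)$, and let $1\le p<\infty$. We equip the vertex set with the uniform probability measure, and for $f\colon\Gamma\to\R$ we put
\[\|\nabla f\|_p^p=\frac1{|\Gamma|}\sum_{uv\in E(\Gamma)}|f(u)-f(v)|^p.\]
The \emph{Poincar\'e constant} $\Po_p(\Gamma)\in[0,\infty]$ is the least $P$ such that $\|f-\E f\|_p\le P\|\nabla f\|_p$ for all $f$. It is $0$ for a single vertex and at most $1$ for a single edge. The \emph{$L^p$-Poincar\'e profile} of a bounded degree graph $X$ is
\[\Lambda^p_X(r)=\sup\Big\{\frac{|\Gamma|}{\Po_p(\Gamma)}:\ \Gamma\text{ a subgraph of }X,\ 2\le|\Gamma|\le r\Big\}.\]
The \emph{separation profile} $\sep_X(r)$ is the least $s$ such that from every subgraph $\Gamma$ with $|\Gamma|\le r$ one can delete at most $s$ vertices and leave only components with at most $|\Gamma|/2$ vertices.

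We write $f\lesssim g$ if $f(r)\le Cg(Cr)$ for all large $r$, and $f\simeq g$ if $f\lesssim g\lesssim f$. A map between bounded degree graphs is \emph{regular} if it is Lipschitz and its fibers have uniformly bounded cardinality. Coarse embeddings of finitely generated groups are regular, and so are inclusions of finitely generated subgroups.

\begin{theorem}[\cite{HMT20}]\label{thm:HMT}
Let $X,Y$ be connected bounded degree graphs and let $1\le q\le p<\infty$.
\begin{enumerate}[label=(\roman*)]
\item $\Lambda^1_X\simeq\sep_X$.
\item $\Lambda^q_X\lesssim\Lambda^p_X$.
\item If there is a regular map $X\to Y$, then $\Lambda^p_X\lesssim\Lambda^p_Y$.
\end{enumerate}
\end{theorem}

\subsection{Wreath products and dyadic cubes}
The elements of $A\wr\Z^d$ are the pairs $(\omega,x)$, where $x\in\Z^d$ and $\omega\colon\Z^d\to A$ equals the identity off a finite set. We use the Cayley graph with two kinds of edges. A \emph{move} replaces $x$ by a neighbor in $\Z^d$. A \emph{switch} replaces $\omega(x)$ by a neighbor in $A$.

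For $j\ge0$, let $\cD_j$ be the partition of $\Z^d$ into the cubes $2^jz+\{0,\dots,2^j-1\}^d$, $z\in\Z^d$. The \emph{parent} $\widehat Q$ of $Q\in\cD_j$ is the cube of $\cD_{j+1}$ that contains $Q$. Distances between subsets of $\Z^d$ are taken in the $\ell_\infty$ norm.

For the rest of the paper we fix $q\in[1,2]$. Given $d$, we define for real $m\ge1$
\begin{equation}\label{eq:kappa}
\kappa(m)=\begin{cases}m^{1-1/q}&\text{if }d=1,\\ \sqrt{\log(em)}&\text{if }d=q=2,\\ 1&\text{if }d>q,\end{cases}
\qquad\qquad \tau(m)=m^{d/q}\kappa(m).
\end{equation}
These three cases are exhaustive. In each of them $1\le\kappa(m)\le m\le\tau(m)$, and $\kappa(m)/m$ is nonincreasing.

\subsection{Classical inequalities}
The first fact consists of the Poincar\'e inequality on a box and the bound on effective resistance in a planar box (see \cite[Chapter~9]{LP} for the latter).

\begin{fact}\label{fact:box}
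Let $B=\{0,\dots,m-1\}^d$. Then $\Po_q(B)\le Cm$, with $C$ depending only on $d$. If $d=2$, then for all $g\colon B\to\R$ and $z,z'\in B$,
\begin{equation}\label{eq:resistance}
|g(z)-g(z')|^2\le C\log(em)\sum_{yy'\in E(B)}|g(y)-g(y')|^2.
\end{equation}
\end{fact}

\begin{fact}[von Bahr--Esseen \cite{vBE}]\label{fact:vBE}
For $1\le q\le2$, every finite real martingale difference sequence $(\xi_i)$ satisfies $\|\sum_i\xi_i\|_q^q\le2\sum_i\|\xi_i\|_q^q$.
\end{fact}

\section{Partition functions and upper bounds}\label{sec:upper}

\subsection{Spread graphs}
Let $t,H\ge1$. We say that a graph $X$ is \emph{$(t,H)$-spread} if there is a $1$-Lipschitz map $F$ from $X$ to an $L_q$ space such that
\begin{equation}\label{eq:spread}
\sum_{v\in X}\exp\Big(-\frac{H}{t^q}\|F(u)-F(v)\|^q\Big)\le e^H\qquad\text{for all }u\in X.
\end{equation}
The property persists when $t$ is decreased or $H$ is increased. The next lemma is the usual way of playing a Lipschitz map against a Poincar\'e inequality, cf.\ \cite{JV,HMT20,LG}.

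\begin{lemma}\label{lem:spread}
Let $X$ be $(t,H)$-spread, with degrees at most $\Delta$. Suppose that $p=q$, or that $q=2\le p<\infty$. Then every finite subgraph $\Gamma$ with $|\Gamma|\ge2e^{2H}$ satisfies $\Po_p(\Gamma)\ge t/(2\Delta)$.
\end{lemma}

\begin{proof}
Since Hilbert space embeds isometrically into an $L_p$ space, in both cases we may regard $F$ as $L_p$-valued. By \eqref{eq:spread}, for each $u$ there are at most $e^{2H}$ vertices $v$ with $\|F(u)-F(v)\|\le t$. Let $u,v$ be independent uniform vertices of $\Gamma$. Applying the scalar Poincar\'e inequality to each coordinate of $F$ and integrating, we obtain
\[\frac{t^p}2\le\E\|F(u)-F(v)\|^p\le2^p\,\E\|F(u)-\E F\|^p\le2^p\,\Po_p(\Gamma)^p\,\frac\Delta2.\qedhere\]
\end{proof}

\subsection{Key technical result}

\begin{prop}\label{prop:upper}
Let $m\ge1$ be an integer and suppose that the finitely generated group $A$ is $(\kappa(m),H)$-spread. Then $A\wr\Z^d$ is $(\tau(m),Cm^dH)$-spread, where $C$ depends only on $d$ and $q$.
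\end{prop}

\begin{proof}
Put $\theta=H/\kappa(m)^q$. Let $F_A$ be the map given by the hypothesis, translated so that it vanishes at the identity.

\smallskip
\emph{Step 1: the weights.} For real $\mu\ge1$ define $\phi_\mu\colon[0,\infty)\to[0,\infty)$ by
\[\phi_\mu(s)=\begin{cases}\mu^{-1/q}\min\{s,\mu\}&\text{if }d=1,\\[1mm]
\displaystyle\frac1{\kappa(\mu)}\int_0^{\min\{s,\mu\}}\frac{du}{\max\{u,1\}}&\text{if }d=q=2,\\[3mm]
\min\{s,1\}&\text{if }d>q.\end{cases}\]
Then $\phi_\mu(0)=0$, $\phi_\mu(s)=\kappa(\mu)$ for $s\ge\mu$, and
\begin{equation}\label{eq:energy}
\sum_{i\ge0}(i+1)^{d-1}\Lip\big(\phi_\mu|_{[i-1,i+2]\cap[0,\infty)}\big)^q\le C.
\end{equation}
Indeed, in the three cases the sum is at most $(\mu+2)/\mu$, $C\log(e\mu)/\kappa(\mu)^2$, and $C$, respectively. Let $\mu_j=\max\{1,2^{-j/4}m\}$. Since $\kappa(\mu)/\mu$ is nonincreasing,
\begin{equation}\label{eq:muj}
\kappa(\mu_j)\ge2^{-j/4}\kappa(m).
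\end{equation}

\smallskip
\emph{Step 2: the map.} To the pairs $(Q,\eta)$, where $Q\in\cD_j$ and $\eta\colon Q\to A$ is not identically trivial, assign distinct vectors $\mathbf e(Q,\eta)$ of the standard basis of $\ell_q$. Put $\mathbf e(Q,\eta)=0$ if $\eta$ is trivial. Define
\[F_j(\omega,x)=2^{j/2}\sum_{Q\in\cD_j}\phi_{\mu_j}\big(2^{-j}\dist(x,Q)\big)\,\mathbf e(Q,\omega|_Q).\]
A switch does not change $F_j$, because it only affects the cube containing $x$, whose coefficient is zero. A move changes each $2^{-j}\dist(x,Q)$ by at most $2^{-j}$. There are at most $C(i+1)^{d-1}$ cubes $Q\in\cD_j$ with $2^{-j}\dist(x,Q)\in[i,i+1)$, so \eqref{eq:energy} gives $\Lip(F_j)\le C2^{-j/2}$.

Let $b=2^d+2$, regard $x$ as an element of $\ell_q^d$, and form the $\ell_q$-sum
\[F(\omega,x)=x\ \oplus\ \bigoplus_{z\in\Z^d}F_A(\omega(z))\ \oplus\ \bigoplus_{j\ge0}b^{1/q}F_j(\omega,x).\]
All summands vanish at the identity. By the preceding estimates, $F$ is well defined and $\Lip(F)\le C$.

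\smallskip
\emph{Step 3: a Whitney decomposition.} Fix $(\omega,x)\in A\wr\Z^d$ and $x'\in\Z^d$. Call $Q\in\cD_j$ \emph{far} if $\dist(Q,\{x,x'\})\ge2^j\mu_j$. The sequence $2^j\mu_j$ increases to infinity. Hence every dyadic subcube of a far cube is far, and every far cube lies in a maximal one. Thus $\Z^d$ is partitioned into the maximal far cubes and the set
\[N=\{z:\dist(z,\{x,x'\})<m\},\qquad |N|\le2(2m)^d.\]
The parent of a maximal far cube is not far, so each $\cD_j$ contains at most $Cm^d$ maximal far cubes.

Let $\omega'$ be another configuration, and let $Q\in\cD_j$ be a far cube with $\omega'|_Q\ne\omega|_Q$. The coefficient of $Q$ equals $2^{j/2}\kappa(\mu_j)$ in both $F_j(\omega,x)$ and $F_j(\omega',x')$, and $\|\mathbf e(Q,\omega|_Q)-\mathbf e(Q,\omega'|_Q)\|\ge1$. By \eqref{eq:muj}, the coordinates belonging to $Q$ contribute at least $b2^{j/4}\kappa(m)^q$ to $\|F(\omega,x)-F(\omega',x')\|^q$. For a far cube $Q$, define
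\[V_Q(\omega')=\theta\sum_{z\in Q}\|F_A(\omega(z))-F_A(\omega'(z))\|^q+bH\sum_{i\ge0}2^{i/4}\,\#\{R\in\cD_i:R\subseteq Q,\ \omega'|_R\ne\omega|_R\}.\]
This quantity depends only on $\omega'|_Q$. We have shown that
\begin{equation}\label{eq:split}
\begin{split}
\theta\|F(\omega,x)-F(\omega',x')\|^q\ge{}&\theta\|x-x'\|_q^q+\theta\sum_{z\in N}\|F_A(\omega(z))-F_A(\omega'(z))\|^q\\
&+\sum_{Q\text{ maximal far}}V_Q(\omega').
\end{split}
\end{equation}

\smallskip
\emph{Step 4: the partition function.} For a far cube $Q$, let $Z_Q$ be the sum of $e^{-V_Q(\omega')}$ over all possible restrictions $\omega'|_Q\ne\omega|_Q$. We claim that
\begin{equation}\label{eq:ZQ}
Z_Q\le\exp(-2^{j/4})\qquad\text{for every far }Q\in\cD_j.
\end{equation}
For $j=0$, the hypothesis on $F_A$ gives $Z_Q\le e^{-bH}e^H\le e^{-1}$. For $j\ge1$, we factor the sum over the $2^d$ children $R$ of $Q$ and use the inductive hypothesis:
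\[Z_Q\le e^{-bH2^{j/4}}\prod_R(1+Z_R)\le e^{-b2^{j/4}}\,2^{2^d}\le\exp(-2^{j/4}).\]
This proves the claim.

Each site of $N$ contributes a factor of at most $e^H$ to the sum over $\omega'$. Hence \eqref{eq:split} and \eqref{eq:ZQ} give
\begin{align*}
\sum_{\omega'}e^{-\theta\|F(\omega,x)-F(\omega',x')\|^q}
&\le e^{-\theta\|x-x'\|_q^q}\,e^{|N|H}\prod_{j\ge0}\big(1+\exp(-2^{j/4})\big)^{Cm^d}\\
&\le e^{-\theta\|x-x'\|_q^q}\,e^{Cm^dH}.
\end{align*}
Since $\theta\ge m^{-q}$, the sum of $e^{-\theta\|x-x'\|_q^q}$ over $x'$ is at most $(Cm)^d$. Therefore
\[\sum_{v\in A\wr\Z^d}e^{-\theta\|F(u)-F(v)\|^q}\le e^{C_0m^dH}\qquad\text{for all }u,\]
for a constant $C_0\ge1$ that we may take to be at least $\Lip(F)^q$. As $m^dH/\tau(m)^q=\theta$, the map $C_0^{-1/q}F$ shows that $A\wr\Z^d$ is $(\tau(m),C_0m^dH)$-spread.
\end{proof}

\section{Poincar\'e inequalities on finite lamplighter graphs}\label{sec:lower}

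\subsection{Lamplighters over boxes}
We allow a different lamp graph at each site, in order to obtain subgraphs of all sizes later. For $q=2$ and identical lamps, the next proposition is a form of the upper bounds on relaxation times in \cite{PR,KP}.

\begin{prop}\label{prop:poincare}
Let $m=2^k$ and $B=\{0,\dots,m-1\}^d$. For each $z\in B$, let $\Gamma_z$ be a finite subgraph of $A$ with $\Po_q(\Gamma_z)\le P$. Let $\Gamma$ be the subgraph of $A\wr\Z^d$ with vertex set $\big(\prod_{z\in B}\Gamma_z\big)\times B$, whose edges are the moves within $B$ and the switches along edges of the graphs $\Gamma_z$. Then
\[\Po_q(\Gamma)\le Cm^{d/q}\big(P+\kappa(m)\big),\]
where $C$ depends only on $d$ and $q$.
\end{prop}

\begin{proof}
Put $n=m^d$ and $\Omega=\prod_{z\in B}\Gamma_z$, and write $\|\cdot\|$ for the norm of $L_q(\Omega)$. Let $f\colon\Gamma\to\R$ satisfy $\|\nabla f\|_q\le1$. For $z\in B$ let $f_z=f(\cdot,z)$, and for a dyadic cube $Q\subseteq B$ let $f_Q$ be the average of $f_z$ over $z\in Q$. Denote by $\E_z$ the operator on $L_q(\Omega)$ that averages over the coordinate $z$. Considering first the switches and then the moves, we have
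\begin{equation}\label{eq:energies}
\sum_{z\in B}\|f_z-\E_zf_z\|^q\le P^qn,\qquad\qquad\sum_{yy'\in E(B)}\|f_y-f_{y'}\|^q\le n.
\end{equation}
Applying Fact~\ref{fact:box} for each fixed configuration shows that $f$ is within distance $Cm\le C\tau(m)$ of $f_B$ in $L_q(\Gamma)$. It therefore suffices to prove that
\begin{equation}\label{eq:goal}
\|f_B-\E f_B\|\le Cn^{1/q}\big(P+\kappa(m)\big).
\end{equation}

Enumerate $B=\{z_1,\dots,z_n\}$ so that every dyadic subcube is an interval of the enumeration. For $d=1$ we use the natural order. Put $M_0=\mathrm{id}$, $M_i=\E_{z_1}\cdots\E_{z_i}$, and
\[D_{z_i}=M_{i-1}-M_i=M_{i-1}(\mathrm{id}-\E_{z_i}),\qquad D_Q=\sum_{z\in Q}D_z.\]
Each $D_Q$ is a difference of two conditional expectations, so it has norm at most $2$. For fixed $j$ and arbitrary functions $g_Q$, the functions $D_Qg_Q$, where $Q\in\cD_j$ and $Q\subseteq B$, form a martingale difference sequence when read in reverse order. We write
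\begin{equation}\label{eq:decomp}
f_B-\E f_B=\sum_{z\in B}D_zf_z+S,\qquad S=\sum_{z\in B}D_z(f_B-f_z).
\end{equation}
By Fact~\ref{fact:vBE} and \eqref{eq:energies}, the first sum has norm at most $2Pn^{1/q}$.

\smallskip
\emph{Case 1: $d\ne q$.} Telescoping along the dyadic cubes that contain $z$ gives
\[S=\sum_{j=0}^{k-1}S_j,\qquad S_j=\sum_{Q\in\cD_j,\ Q\subseteq B}D_Q(f_{\widehat Q}-f_Q).\]
By Jensen's inequality and the Poincar\'e inequality on the box $\widehat Q$,
\[\|f_{\widehat Q}-f_Q\|^q\le C2^{j(q-d)}\sum_{yy'\in E(\widehat Q)}\|f_y-f_{y'}\|^q.\]
Hence Fact~\ref{fact:vBE} and \eqref{eq:energies} yield $\|S_j\|\le C2^{j(1-d/q)}n^{1/q}$. The sum over $j$ is at most $Cn^{1/q}$ if $d>q$, and at most $Cm^{1-1/q}n^{1/q}$ if $d=1<q$. This proves \eqref{eq:goal}.

\smallskip
\emph{Case 2: $d=q=2$.} For each $z$, apply \eqref{eq:resistance} to the function $y\mapsto(D_zf_y)(\omega)$ and integrate over $\omega\in\Omega$. We get
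\[\|D_z(f_B-f_z)\|^2\le C\log(em)\sum_{yy'\in E(B)}\|D_z(f_y-f_{y'})\|^2.\]
The operators $D_z$ are orthogonal projections with mutually orthogonal ranges. Summing over $z$ and using \eqref{eq:energies}, we obtain $\|S\|^2\le Cn\log(em)$, which proves \eqref{eq:goal}.

\smallskip
\emph{Case 3: $d=q=1$.} In place of \eqref{eq:decomp} we use the identity
\[f_{z_1}-M_nf_{z_n}=\sum_{i=1}^nD_{z_i}f_{z_i}+\sum_{i=1}^{n-1}M_i(f_{z_i}-f_{z_{i+1}}).\]
By \eqref{eq:energies}, the right-hand side has norm at most $(P+1)n$, and $\|f_B-f_{z_1}\|\le n$. Thus $f_B$ is within distance $(P+2)n$ of the constant $M_nf_{z_n}$, and \eqref{eq:goal} follows.
\end{proof}

\subsection{Rich graphs}
Let $t,K\ge1$ and $H>0$. We say that a graph $X$ is \emph{$(t,H,K)$-rich} if for every real $r\in[1,e^H]$ it has a subgraph $\Gamma$ with
\[r\le|\Gamma|\le Kr\qquad\text{and}\qquad\Po_q(\Gamma)\le Kt.\]

\begin{cor}\label{cor:lower}
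Let $m$ be a power of $2$ and suppose that $A$ is $(\kappa(m),H,K)$-rich. Then $A\wr\Z^d$ is $(\tau(m),m^dH,CK)$-rich, where $C$ depends only on $d$ and $q$.
\end{cor}

\begin{proof}
If $1\le r\le m^d$, take a box of side $\lceil r^{1/d}\rceil$ in the base, with all lamps trivial, and apply Fact~\ref{fact:box}.

Now let $m^d<r\le e^{m^dH}$. Choose a subgraph $\Gamma'$ of $A$ with $e^H\le|\Gamma'|\le Ke^H$ and $\Po_q(\Gamma')\le K\kappa(m)$. Write $r=m^d|\Gamma'|^a\rho$, where $a\ge0$ is an integer and $1\le\rho<|\Gamma'|$. Then $a<m^d$. There is a subgraph $\Gamma''$ of $A$ with $\rho\le|\Gamma''|\le K\rho$ and $\Po_q(\Gamma'')\le K\kappa(m)$: this is the hypothesis if $\rho\le e^H$, and otherwise we take $\Gamma''=\Gamma'$.

Apply Proposition~\ref{prop:poincare} with $\Gamma'$ at $a$ sites, $\Gamma''$ at one site, and a single vertex at each remaining site. The resulting graph has between $r$ and $Kr$ vertices, and its Poincar\'e constant is at most $CK\tau(m)$.
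\end{proof}

\section{Profiles of iterated wreath products}\label{sec:main}

\subsection{Gauges}
Let $\Ha\colon[1,\infty)\to[1,\infty)$ be continuous and nondecreasing, with $\Ha(2t)\le C\Ha(t)$. We call $\Ha$ a \emph{$q$-gauge} for $X$ if there is $K\ge1$ such that, for every $t\ge1$, the graph $X$ is both $(t,K\Ha(t))$-spread and $(t,\Ha(t)/K,K)$-rich. Informally, $\Ha(t)$ is the logarithm of the size of the largest subgraph with Poincar\'e constant of order $t$.

\begin{example}\label{ex:base}
The constant function $1$ is a $q$-gauge for every nontrivial finite group, and $\log(et)$ is a $q$-gauge for $\Z^l$.
\end{example}

\begin{proof}
For a finite group, take $F=0$ in \eqref{eq:spread}, and use a single edge for richness. For $\Z^l$, take for $F$ the inclusion into $\ell_q^l$, so that the sum in \eqref{eq:spread} is at most $(Ct)^l$. For richness, use paths.
\end{proof}

\begin{lemma}\label{lem:profile}
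Let $1\le p<\infty$ and $q=\min\{p,2\}$. Suppose that $\Ha$ is a $q$-gauge for a connected bounded degree graph $X$, and that $\Ha(t)/t$ is nondecreasing. Then
\[\Lambda^p_X(r)\simeq\frac r{\Ha^{-1}(\log r)}.\]
\end{lemma}

\begin{proof}
The function $s/\Ha^{-1}(s)$ is nondecreasing. Hence $\Ha^{-1}(\lambda s)\le\lambda\Ha^{-1}(s)$ for $\lambda\ge1$, and $r/\Ha^{-1}(\log r)$ eventually increases to infinity.

Given a sufficiently large finite subgraph $\Gamma$, choose $t$ with $2e^{2K\Ha(t)}=|\Gamma|$. Lemma~\ref{lem:spread} gives $\Po_p(\Gamma)\ge ct\ge c\Ha^{-1}(\log|\Gamma|)$. This implies the upper bound.

Given a large $r$, put $t=\Ha^{-1}(K\log r)$. By richness,
\[\Lambda^q_X(Kr)\ge\frac r{Kt}\ge\frac r{K^2\Ha^{-1}(\log r)}.\]
The lower bound now follows from Theorem~\ref{thm:HMT}(ii).
\end{proof}

\subsection{The main recursion}
Together with Example~\ref{ex:base}, the next theorem determines the profiles of all the groups \eqref{eq:iterated} in which $A$ is a nontrivial finite group or $\Z^l$.

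\begin{theorem}\label{thm:main}
Let $1\le p<\infty$ and $q=\min\{p,2\}$. If $\Ha$ is a $q$-gauge for a finitely generated group $A$, then
\[
\Ha_*(t)=\begin{cases}
t\,\Ha\big(t^{1-1/q}\big)&\text{if }d=1,\\[1mm]
\dfrac{t^2}{\log(et)}\,\Ha\big(\sqrt{\log(et)}\big)&\text{if }d=q=2,\\[3mm]
t^q&\text{if }d>q
\end{cases}
\]
is a $q$-gauge for $A\wr\Z^d$, and
\[\Lambda^p_{A\wr\Z^d}(r)\simeq\frac r{\Ha_*^{-1}(\log r)}.\]
\end{theorem}

\begin{proof}
In each case $\Ha_*$ is continuous, $\Ha_*(2t)\le C\Ha_*(t)$, and $\Ha_*(t)/t$ is nondecreasing. Moreover, by \eqref{eq:kappa},
\[c\,m^d\,\Ha(\kappa(m))\le\Ha_*(\tau(m))\le C\,m^d\,\Ha(\kappa(m))\qquad\text{for all }m\ge1.\]
When $d=q=2$, this uses the doubling property of $\Ha$ and the fact that $\log(e\tau(m))$ is comparable to $\log(em)$.

Proposition~\ref{prop:upper} and Corollary~\ref{cor:lower} therefore verify the definition of a gauge at the points $t=\tau(2^k)$, $k\ge0$, with a constant independent of $k$. Since $\tau(1)=1$ and $\tau(2m)\le C\tau(m)$, every $t\ge1$ lies between two such points of bounded ratio. Using the larger one for the spread condition and the smaller one for richness, we conclude that $\Ha_*$ is a $q$-gauge. The last assertion is Lemma~\ref{lem:profile}.
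\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:table}]
Apply Theorem~\ref{thm:main} to the gauges of Example~\ref{ex:base}. Up to constant factors and for large $t$, the function $\Ha_*$ is as follows, where the first alternative is for finite $A$ and the second for $A=\Z^l$.
\begin{itemize}
\item If $d=1$, it is $t$ or $t\log t$.
\item If $d=q=2$, it is $t^2/\log t$ or $t^2\log\log t/\log t$.
\item If $d>q$, it is $t^q$.
\end{itemize}
Inverting these functions at $\log r$ gives the table.
\end{proof}

\begin{theorem}\label{thm:sep}
Let $G$ be as in \eqref{eq:iterated}, where $A$ is nontrivial, finitely generated, and admits a biLipschitz embedding into $L_1$. Then $\sep_G(r)\simeq r/\log r$. The same holds for free metabelian groups of finite rank at least $2$.
\end{theorem}

\begin{proof}
Take $q=1$. There is a $1$-Lipschitz map $F\colon A\to L_1$ with $\|F(u)-F(v)\|\ge c\,d_A(u,v)$. Since $A$ has at most exponential growth, it is $(1,H)$-spread for some $H$. Since $A$ contains an edge, it is $(1,\log2,2)$-rich.

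For $q=1$ we have $\kappa\equiv1$, so the proof of Theorem~\ref{thm:main} uses the properties of $A$ only at $t=1$. It shows that the function $t$ is a $1$-gauge for $A\wr\Z^{d_1}$, and then, by induction, for $G$. Now apply Lemma~\ref{lem:profile} and Theorem~\ref{thm:HMT}(i).

The free metabelian group of rank $l\ge2$ is a subgroup of $\Z^l\wr\Z^l$, by the Magnus embedding \cite{Mag}. If $a,b$ are two of its free generators, then $a$ and $[a,b]$ generate a copy of $\Z\wr\Z$. The last assertion therefore follows from Theorem~\ref{thm:HMT}(iii).
\end{proof}

\subsection{Examples and regular maps}
The following two formulas are obtained from Theorem~\ref{thm:main} by induction on $k$.

\begin{example}[Iteration over the line]\label{ex:line}
Let $W_0=\Z$ and $W_k=W_{k-1}\wr\Z$. Let $1<p<\infty$, $q=\min\{p,2\}$, and $a_k=q\big(1-(1-1/q)^k\big)$. Then $t^{a_k}\log(et)$ is a $q$-gauge for $W_k$, and for $k\ge1$,
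\[\Lambda^p_{W_k}(r)\simeq r\Big(\frac{\log\log r}{\log r}\Big)^{1/a_k}.\]
\end{example}

\begin{example}[Iteration over the plane]
Let $U_0=\Z_2$ and $U_k=U_{k-1}\wr\Z^2$, and write $\log^{(k)}$ for the $k$-fold iterated logarithm. For $k\ge1$, the group $U_k$ has a $2$-gauge of order $t^2/\log^{(k)}t$. Thus, for $2\le p<\infty$,
\[\Lambda^p_{U_k}(r)\simeq\frac r{\sqrt{\log r\,\log^{(k+1)}r}}.\]
\end{example}

\begin{cor}\label{cor:regular}
Conditions (i)--(iii) of Corollary~\ref{cor:regularintro} are equivalent.
\end{cor}

\begin{proof}
The implication (i)$\implies$(ii) is immediate.

For (iii)$\implies$(i), note that $G$ has a subgroup $A'\wr\Z^d$ with $A'$ nontrivial and finitely generated. Restricting the lamps to the identity and one fixed generator of $A'$ gives an isometric copy of $\Z_2\wr\Z^d$ in this subgroup. Inclusions of finitely generated subgroups are coarse embeddings.

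For (ii)$\implies$(iii), we take $p=q=2$ and let $\Ha$ be the gauge of $G$ given by Example~\ref{ex:base} and Theorem~\ref{thm:main}. The first two cases of the recursion preserve the property $\Ha(t)=o(t^2)$. Hence, if all $d_i\le2$, then $\Lambda^2_G(r)=o(r/\sqrt{\log r})$. By Theorem~\ref{thm:table} and Theorem~\ref{thm:HMT}(iii), there is then no regular map from $\Z_2\wr\Z^3$ to $G$.

If all $d_i=1$, then $\Ha(t)\le Ct^a$ for some $a<2$, as in Example~\ref{ex:line}. Thus $\Lambda^2_G(r)\lesssim r/(\log r)^{1/a}$, which in the same way excludes a regular map from $\Z_2\wr\Z^2$ to $G$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ACCNNW} G.~Antonelli, E.~Caputo, N.~Cavallucci, L.~Nalon, A.~Naor, and P.~Wald, \emph{Planar lamplighter is not of negative type}, arXiv:2608.16706.

\bibitem{ANP} T.~Austin, A.~Naor, and Y.~Peres, \emph{The wreath product of $\Z$ with $\Z$ has Hilbert compression exponent $2/3$}, Proc. Amer. Math. Soc. \textbf{137} (2009).

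\bibitem{vBE} B.~von Bahr and C.-G.~Esseen, \emph{Inequalities for the $r$th absolute moment of a sum of random variables, $1\le r\le2$}, Ann. Math. Statist. \textbf{36} (1965).

\bibitem{BST} I.~Benjamini, O.~Schramm, and \'A.~Tim\'ar, \emph{On the separation profile of infinite graphs}, Groups Geom. Dyn. \textbf{6} (2012).

\bibitem{HMT20} D.~Hume, J.~M.~Mackay, and R.~Tessera, \emph{Poincar\'e profiles of groups}, Rev. Mat. Iberoam. \textbf{36} (2020).

\bibitem{HMT22} D.~Hume, J.~M.~Mackay, and R.~Tessera, \emph{Poincar\'e profiles of Lie groups and a coarse geometric dichotomy}, Geom. Funct. Anal. \textbf{32} (2022).

\bibitem{JV} P.-N.~Jolissaint and A.~Valette, \emph{$L^p$-distortion and $p$-spectral gap of finite graphs}, Bull. Lond. Math. Soc. \textbf{46} (2014).

\bibitem{KP} J.~Komj\'athy and Y.~Peres, \emph{Mixing and relaxation time for random walk on wreath product graphs}, Electron. J. Probab. \textbf{18} (2013).

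\bibitem{LC} C.~Le Coz, \emph{Poincar\'e profiles of lamplighter diagonal products}, arXiv preprint, 2020.

\bibitem{LG} C.~Le Coz and A.~Gournay, \emph{Separation profile, isoperimetry, growth and compression}, Ann. Inst. Fourier (Grenoble) \textbf{73} (2023).

\bibitem{LP} D.~A.~Levin and Y.~Peres, \emph{Markov chains and mixing times}, 2nd ed., American Mathematical Society, 2017.

\bibitem{Mag} W.~Magnus, \emph{On a theorem of Marshall Hall}, Ann. of Math. (2) \textbf{40} (1939).

\bibitem{NP08} A.~Naor and Y.~Peres, \emph{Embeddings of discrete groups and the speed of random walks}, Int. Math. Res. Not. IMRN (2008).

\bibitem{NP11} A.~Naor and Y.~Peres, \emph{$L_p$ compression, traveling salesmen, and stable walks}, Duke Math. J. \textbf{157} (2011).

\bibitem{PR} Y.~Peres and D.~Revelle, \emph{Mixing times for random walks on finite lamplighter groups}, Electron. J. Probab. \textbf{9} (2004).

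\end{thebibliography}

\end{document}
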